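\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Eb}{\bar{\mathcal{E}}}
\newcommand{\Ohat}{\hat{O}}
\newcommand{\Dhat}{\hat{D}}
\newcommand{\Dan}{\mathcal{D}_0}
\newcommand{\Uloc}{\mathcal{U}_{\mathrm{loc}}}
\newcommand{\Wloc}{\mathcal{W}_{\mathrm{loc}}}
\newcommand{\V}{\mathcal{V}}
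\newcommand{\mm}{\mathfrak{m}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}

\title{Local Gr\"obner fans without homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bahloul and Takayama proved that the local Gr\"obner fan is a polyhedral fan for ideals of power series and for homogenized ideals of differential operators. We attach a dimension to each wall of their fan and show that erasing all walls below any given dimension leaves a polyhedral fan. We deduce that, for a regular holonomic ideal and weights of the form $(-a,a)$, their theorem holds without homogenization. This property, required of all inverse images, characterizes regularity among holonomic modules. It does not extend to all local weights, even for a simple regular holonomic module.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

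The Gr\"obner fan of Mora and Robbiano \cite{MoRo} groups together the weight vectors that give the same initial ideal. For homogeneous polynomial ideals it is a polyhedral fan \cite{BM,St}, and the same holds in the homogenized Weyl algebra \cite{ACG00,SST}. In the local setting, Assi, Castro-Jim\'enez and Granger \cite{ACG01} obtained finiteness and convexity of the cones. Bahloul and Takayama \cite{BT} then established the fan axioms, both for power series and for homogenized analytic or formal differential operators. The commutative theory has since been extended to non-homogeneous polynomial ideals \cite{FJT}, to toric rings \cite{PS,AGM} and to coefficient rings \cite{MR}.

To our knowledge, all the theorems of this kind for differential operators concern a homogenized ideal $h(I)$. However, $b$-functions, $V$-filtrations and series solutions are governed by the initial ideals of $I$ itself, for weights $(-a,a)$; see \cite{Sa,SST,Ba}. It is noted in \cite[\S5.2]{BT} that the Gr\"obner cones of $I$ need not form a fan. When do they?

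Let us first see on an example that the cones of $I$ and of $h(I)$ differ.

\begin{ex}\label{ex:intro}
Let $I$ be the annihilator of $g=x_1^2+(x_2+x_3)^2$, and let $w=(-a,a)$ with $0<a_1<\min(a_2,a_3)$. For $j=2,3$ the ideal $I$ contains $\pd_1\pd_j$ and $x_1\pd_j-(x_2+x_3)\pd_1$. Hence $\ini_w(I)$ contains
\[\pd_j=\pd_1\cdot x_1\pd_j-x_1\cdot\pd_1\pd_j.\]
It also contains $\pd_1^3$ and $\sum x_i\pd_i-2$, so $\ini_w(I)=\Ann(x_1^2)$ on this whole cone. In the homogenized ring the same computation only gives $h\pd_j$. In a first order operator killing $g$, such as $\pd_2-\pd_3$, the coefficients of $\pd_2$ and $\pd_3$ are opposite at the origin. Thus $\pd_2\in\ini_w(h(I))$ if and only if $a_2>a_3$. Homogenization has created a wall.
\end{ex}

So we must erase some walls from the fan of $h(I)$, an operation which usually destroys both convexity and the fan axioms. We attach to each wall a level, which is the dimension of the part of the initial module that changes across it. We prove, for every ideal covered by \cite{BT}, that the walls below any given level can be erased. For a regular holonomic ideal in $n$ variables, the walls created by homogenization among the weights $(-a,a)$ turn out to be exactly those of level at most $n$.

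The result applies in particular to the ideals that define Bernstein--Sato polynomials of several analytic functions, which were one of the motivations of \cite{BT}.

\section{Definitions and statement of the main results}

We follow the notation of \cite{BT}. Let $\kk$ be a field, of characteristic $0$ in the differential case, and let $\Ohat=\kk[[x_1,\dots,x_n]]$. We write $D$, $\Dan$ and $\Dhat$ for the rings of differential operators with polynomial, convergent (for $\kk=\C$) and formal coefficients. The ring $h(\Dhat)$ is generated by $\Ohat$, the $\pd_i$ and a central variable $h$, with $[\pd_i,f]=h\,\pd f/\pd x_i$. It is graded by $\deg x_i=0$ and $\deg\pd_i=\deg h=1$. All ideals are left ideals. For $I\subset\Dhat$, the ideal $h(I)$ is spanned by the homogeneous elements $P$ with $P|_{h=1}\in I$.

The weight spaces are $\Uloc=\R^n_{\le0}$ and
\[\Wloc=\{(u,v)\in\R^{2n}\mid u_i\le0,\ u_i+v_i\ge0\},\qquad
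\V=\{(-a,a)\mid a\in\R^n_{\ge0}\}.\]
Here $x_i,\pd_i,h$ have weights $u_i,v_i,0$, and an initial form collects the terms of largest weight. The cone $\V$ is a face of $\Wloc$. The weight $F=(\mathbf 0,\mathbf 1)$ defines the order filtration.

The pair $(R,W)$ stands for $(\Ohat,\Uloc)$ or $(h(\Dhat),\Wloc)$. In the first case $\deg$ is zero, so every ideal is homogeneous. We put $R_w=\gr^w(R)$, and $J_w=\ini_w(J)$ for any ideal $J$ of $R$ or of $\Dhat$. Elements of $R_w$ are power series in the $x_i$ with $u_i=0$ and polynomials in the other variables. When $u_i+v_i>0$, the class of $\pd_i$ is central and is written $\xi_i$. For $w$ in the interior $W^\circ$, the ring $R_w$ is a polynomial ring $S$.

The \emph{Gr\"obner cone} $C_J[w]$ consists of the $w'$ that lie in the relative interior of the same face of $W$ as $w$ and satisfy $J_{w'}=J_w$. For a cone $W'\subset W$, we denote by $\Eb(J,W')$ the set of closures of the non-empty sets $C_J[w]\cap W'$. Our starting point is the following.

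\begin{theo}[{\cite[\S\S2, 3, 4.1]{BT}}]\label{th:BT}
Let $J\subset R$ be a homogeneous ideal. Then $\Eb(J,W)$ is a rational polyhedral fan, and the Gr\"obner cones are the relative interiors of its cones. For each Gr\"obner cone $C$ there is a finite subset of $J$ whose initial forms do not depend on $w\in C$ and generate $J_w$. Moreover an analytic ideal, homogenized or not, has the same Gr\"obner cones as its formal extension.
\end{theo}

By the last sentence we may work with formal coefficients throughout.

Let $c\in W$ be rational, and let $\Lambda(c)$ be the linear span of the smallest face of $W$ containing $c$. Every $d\in\Lambda(c)$ defines a grading of the algebra $R_c$. By a \emph{module} over $R_c$ we mean a finitely generated left module $P$ graded by $\deg$ and by $c$. Its dimension $\dim P$ is the exponent of growth of $\dim_\kk P/\mm^jP$, where $\mm$ is generated by all the variables. We set $\dim0=-\infty$.

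For rational $d\in\Lambda(c)$ and $K=J_c$, let $K^\flat$ be the largest $d$-homogeneous ideal contained in $K$, and let $K^\sharp$ be the smallest one containing $K$. The \emph{level} of $J$ at $c$ in the direction $d$ is
\[\lambda(c,d)=\dim K^\sharp/K^\flat .\]

Our results are as follows.
\begin{itemize}
\item[(A)] For every homogeneous $J\subset R$ and every $r\ge0$, the directions of level less than $r$ are the tangent directions to the cones of a polyhedral fan $\Eb_r(J)$. For $r=0$ this is the fan of \cite{BT} (Theorem \ref{th:A}).
\item[(B)] If $\Dan/I$ is regular holonomic, then $\Eb(I,\V)$ is a polyhedral fan. It is the restriction of $\Eb_{n+1}(h(I))$ to $\V$ (Theorem \ref{th:B}).
\item[(C)] A holonomic module is regular if and only if the annihilator of every formal section of every inverse image has a polyhedral fan on $\V$ (Theorem \ref{th:C}).
\item[(D)] In (B), one cannot replace $\V$ by $\Wloc$, nor by a conic neighborhood of $\V$ in $\V+\R_{\ge0}F$ that is independent of $I$ (Proposition \ref{prop:D}).
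\end{itemize}

\noindent{\bf Note.}
\begin{itemize}
\item The proof of (A) uses asymptotics of Hilbert series. It is modeled on the state polytope \cite{BM} and on its limit, the Chow polytope \cite{KSZ}.
\item Regularity enters through Laurent's slopes \cite{La87} and the regular $b$-functions of Kashiwara and Kawai \cite{KK80}.
\item Arcadias \cite{Ar} studied multidegrees of bifiltered $D$-modules, with emphasis on the case where the initial modules have no $h$-torsion. This torsion is the main difficulty here.
\end{itemize}

Section 2 proves (A), treating both rings at once. Section 3 proves (B), and section 4 proves (C) and (D).

\section{Erasing the walls of low level leaves a polyhedral fan}
\setcounter{theo}{0}

In this section $J\subset R$ is any homogeneous ideal.

\begin{theo}\label{th:A}
There are rational polyhedral fans $\Eb_0(J)=\Eb(J,W)$, $\Eb_1(J)$, $\Eb_2(J),\dots$ with support $W$, each refining the next, with the following property. Let $c$ be a rational point in the relative interior of a cone $\Gamma$ of $\Eb_r(J)$. A rational vector $d$ lies in the linear span of $\Gamma$ if and only if $d\in\Lambda(c)$ and $\lambda(c,d)<r$.
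\end{theo}

\subsection{Filtrations and Hilbert series}\label{ss:hilb}

The first lemma is well known; compare \cite{St,To}.

\begin{lem}\label{lem:twin}
For $w\in W$, $b\in W+\Lambda(w)$ and small $\eps>0$, we have $J_{w+\eps b}=\ini_b(J_w)$.
\end{lem}

\begin{proof}
For a single $g\in R$ we have $\ini_{w+\eps b}(g)=\ini_b(\ini_w(g))$ for small $\eps$, because its Newton polyhedron has finitely many vertices. Finitely many elements $\ini_b(\ini_w(g))$ with $g\in J$ generate $\ini_b(J_w)$, which gives the inclusion $\supset$. For small $\eps$ the point $w+\eps b$ stays in one Gr\"obner cone. Applying the identity to the finite set attached to this cone by Theorem \ref{th:BT} gives the other inclusion.
\end{proof}

We call the maximal cones of $\Eb(J,W)$ \emph{chambers}. A \emph{wall} is a common facet of two chambers. On the interior of a chamber $\sigma$, the initial ideal is a monomial ideal $J_\sigma\subset S$. A vector is \emph{generic} if it lies in none of the hyperplanes spanned by facets of chambers.

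Let $p\in W^\circ$ be rational. If $p=(u,v)$, put $s=1+\max v_i$; in the commutative case put $s=0$. Every variable then has negative weight for $p-s\deg$. For a finitely generated $S$-module $Q$ whose piece of degree $i$ and $p$-degree $j$ is $Q_{i,j}$, put
\[H(Q;p)=\sum_{i,j}(\dim_\kk Q_{i,j})\,e^{z(j-si)},\qquad z>0 .\]
All estimates are for $z\to0^+$, and $f\asymp g$ means that $f/g$ stays between two positive constants. By the Hilbert--Serre theorem, $H(Q;p)\asymp z^{-e}$ if $Q\ne0$ has Krull dimension $e$. We write $H_\sigma(p)=H(S/J_\sigma;p)$.

Now fix rational $c\in W$ and $b\in W^\circ$. Let $A=R_c$, and let $O'$ be its subring of power series in the $x_i$ of $c$-weight zero. The Rees ring of the $b$-filtration of $A$ is Noetherian, since its graded ring for the order filtration is a finitely generated commutative $O'$-algebra. Hence good $b$-filtrations induce good filtrations on submodules and quotients. Any two good filtrations of a module differ by a bounded shift. We only use filtrations by graded subspaces.

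\begin{lem}\label{lem:dim}
Let $P$ be a module over $A$ with a good $b$-filtration.
\begin{enumerate}
\item $\dim P$ is the Krull dimension of $\gr^bP$, and $\gr^bP\neq0$ if $P\ne0$. In a short exact sequence, the dimension of the middle term is the maximum of the other two.
\item If $A$ is commutative or $hP=0$, then $\dim P$ is the Krull dimension of $P$.
\item Suppose that $P$ is also graded by $d\in\Lambda(c)$, and let $p=b+td+t'c\in W^\circ$ be rational. If the filtration is replaced by one that differs from it by a shift at most $\kappa$, then $H(\gr^bP;p)$ is multiplied by a factor in $[e^{-\kappa z},e^{\kappa z}]$.
\item $\dim R_c/J_c$ does not depend on $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All variables have negative weight for $b-s\deg$. So the step of index $-j$ of the corresponding filtration of $P$ lies between two steps of the $\mm$-adic filtration whose indices grow linearly with $j$. This gives the equality of dimensions. Each graded piece of $P$ is a finite $O'$-module, on which the $b$-filtration defines the adic topology. Thus $\gr^bP=0$ forces $P=0$. For the last claim, use induced filtrations.

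(2) By definition $\dim P$ is the dimension of the support at the origin. The minimal primes of $P$ are graded, hence contained in $\mm$.

(3) Let $P'$ be a piece of $P$ for the three gradings, with filtration $P'_\nu$. Up to a factor that does not depend on the filtration, its contribution is
\[z\int_\R\dim_\kk(P'/P'_\nu)\,e^{z\nu}\,d\nu .\]
The claim follows by a change of variable.

(4) For generic $b$, Lemma \ref{lem:twin} and (1) give $\dim R_c/J_c=\dim S/J_\sigma$ for some chamber $\sigma$. By (1) with $c=0$, this is $\dim R/J$.
\end{proof}

\subsection{The wall-crossing module}

Let $c\in W$ be rational and let $d\in\Lambda(c)$ be integral. Put $A=R_c$, $K=J_c$ and $K^\pm=\ini_{\pm d}(K)$. Denote by $K_{\le j}$ the set of elements of $K$ all of whose terms have $d$-degree at most $j$. Define $K_{<j}$, $K_j$, $K_{\ge j}$ and $K_{>j}$ in the same way, so that $K^\flat=\bigoplus K_j$. Set
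\[G=\bigoplus_{j\in\Z}\frac{K}{K_{\le j}+K_{>j}},\qquad
X=\bigoplus_{j\in\Z}\frac{K}{K_{<j}+K_j+K_{>j}} .\]
We write $[f]_j$ for the class of $f\in K$ in the $j$th summand, and give it $d$-degree $j$. An element $q\in A$ of $d$-degree $i$ acts by $q[f]_j=[qf]_{i+j}$. If $g$ runs over a finite set of generators of $K$, then the $[g]_j$ generate $G$ and $X$, and almost all of them vanish. So $G$ and $X$ are modules in our sense. Let $G'$ be $G$ with its $d$-degrees raised by one.

\begin{lem}\label{lem:wall}
There are exact sequences of $d$-graded modules
\begin{equation}\label{eq:seq}
0\to K^+/K^\flat\to X\to G\to0,\qquad 0\to K^-/K^\flat\to X\to G'\to0 .
\end{equation}
The map $X\to G\oplus G'$ is injective, $K^\sharp/K^\flat$ is a quotient of $X$, and $\dim G=\dim X=\lambda(c,d)$.
\end{lem}

\begin{proof}
The kernel of $X_j\to G_j$ is $K_{\le j}/(K_{<j}+K_j)$. Taking the component of degree $j$ identifies it with $K^+_j/K_j$. In the same way the kernel of $X_j\to G_{j-1}=K/(K_{<j}+K_{\ge j})$ is $K^-_j/K_j$.

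If $[f]_j$ lies in both kernels, then the truncations $f_{\le j}$ and $f_{<j}$ belong to $K$. So $[f]_j=0$ in $X$. Sending $[f]_j$ to the component $f_j$ defines a surjection $X\to K^\sharp/K^\flat$. Hence $\lambda(c,d)\le\dim X=\dim G$.

Finally let $g\in K$ be homogeneous for $\deg$ and $c$, with $d$-components $g_1,\dots,g_m$. If $q$ is $d$-homogeneous and all $qg_i$ lie in $K^\flat$, then $q[g]_j=0$. So $A[g]_j\subset G$ is a quotient of the submodule of $(K^\sharp/K^\flat)^m$ generated by $(g_1,\dots,g_m)$. This gives $\dim G\le\lambda(c,d)$.
\end{proof}

\subsection{Comparison of two chambers}

For chambers $\sigma,\tau$, let $\rho(\sigma,\tau)\in\Z\cup\{-\infty\}$ be the infimum of the integers $e$ such that $H_\sigma(p)-H_\tau(p)=O(z^{1-e})$ for every rational $p\in W^\circ$. For each $r$, the condition $\rho(\sigma,\tau)<r$ is an equivalence relation.

\begin{lem}\label{lem:segment}
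Let $\sigma\ne\tau$ be chambers. Then $\rho(\sigma,\tau)\ge0$, and for every rational $p$ in the interior of $\sigma$,
\[H_\tau(p)-H_\sigma(p)\asymp z^{1-\rho(\sigma,\tau)} .\]
If a segment joining interior points of $\sigma$ and $\tau$ meets the interior of a chamber $\sigma'$, then $\rho(\sigma,\sigma')\le\rho(\sigma,\tau)$.
\end{lem}

\begin{proof}
Consider first a wall between chambers $\sigma_+$ and $\sigma_-$. Take a rational point $c$ of its relative interior and an integral vector $d$ pointing towards $\sigma_+$. Then $A=S$ and $K^\pm=J_{\sigma_\pm}$, so $G\ne0$. Write any rational $p\in W^\circ$ as $c'+td$ with $c'$ in the span of the wall. The ideal $K$ is $c'$-homogeneous, so the sequences \eqref{eq:seq} are graded by $p$. They give
\begin{equation}\label{eq:jump}
H_{\sigma_-}(p)-H_{\sigma_+}(p)=(e^{zt}-1)\,H(G;p).
\end{equation}
This is always $O(z^{1-\lambda(c,d)})$. It is $\asymp z^{1-\lambda(c,d)}$ when $p$ lies strictly on the side of $\sigma_+$. We call $\lambda(c,d)\geq 0$ the level of the wall.

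Now join an interior point $p$ of $\sigma$ to an interior point of $\tau$ by a segment that avoids the cones of codimension at least two. Add the identities \eqref{eq:jump} for the walls crossed. At any weight the sum is $O(z^{1-\lambda})$, where $\lambda$ is the largest of their levels. At $p$ all the terms of $H_\tau-H_\sigma$ are positive, so the sum is $\asymp z^{1-\lambda}$. Hence $\rho(\sigma,\tau)=\lambda$. The last claim follows from this formula after a small perturbation of the segment.
\end{proof}

We need the same relation between $\rho$ and $\lambda$ at an arbitrary point of $W$, including its boundary. Let $c\in W$ be rational, let $d\in\Lambda(c)$ be integral, and let $b\in W^\circ$ be rational and generic. Let $\sigma_\pm$ be the chamber containing $c+\eps(b\pm td)$ for $t$ large and then $\eps$ small. Applying Lemma \ref{lem:twin} twice, we get $J_{\sigma_\pm}=\ini_b(K^\pm)$.

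\begin{prop}\label{prop:level}
We have $\rho(\sigma_+,\sigma_-)=\lambda(c,d)$.
\end{prop}

\begin{proof}
If $G=0$, then $K^+=K^-$ and both sides are $-\infty$. Suppose $G\ne0$. Fix good $b$-filtrations on $X$ and $G$. Give $G'$ the filtration of $G$, and give $K^\pm/K^\flat$ the filtrations induced by $A$. For rational $p=b+td+t'c\in W^\circ$, write $H(P)=H(\gr^bP;p)$. Then
\[H_{\sigma_-}(p)-H_{\sigma_+}(p)=H(K^+/K^\flat)-H(K^-/K^\flat),\qquad H(G')=e^{zt}H(G).\]

If the four outer terms of \eqref{eq:seq} carried the filtrations induced by $X$, then $H$ would be additive on both sequences, and each of these terms would contribute at most $H(X)$. By Lemma \ref{lem:dim}(3), passing to those filtrations multiplies each term by a factor in $[e^{-\kappa z},e^{\kappa z}]$. Here $\kappa>0$ does not depend on $t$ or $t'$. After enlarging $\kappa$, the embedding $X\subset G\oplus G'$ also gives $H(X)\le e^{\kappa z}(1+e^{zt})H(G)$. Therefore, for small $z$,
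\[\big|H_{\sigma_-}(p)-H_{\sigma_+}(p)-(e^{zt}-1)H(G)\big|
\le4(e^{\kappa z}-1)H(X)\le9\kappa z\,H(G).\]

Choose $t>9\kappa$ large, and then $t'$ large, so that $p$ is interior to $\sigma_+$. We obtain $H_{\sigma_-}(p)-H_{\sigma_+}(p)\asymp zH(G)\asymp z^{1-\lambda(c,d)}$. Lemma \ref{lem:segment} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}

Fix $r\ge0$. Call a \emph{cell} the union of the chambers in one class of the relation $\rho<r$. By Lemma \ref{lem:segment}, a cell contains every segment joining interior points of two of its chambers. Being closed, it is convex. So it is a rational polyhedral cone. Let $\Eb_r(J)$ be the set of all faces of the cells. For $r=0$ the cells are the chambers, and they grow with $r$.

Let $\Gamma$ be a face of a cell $C$, and let $c$ be a rational point of its relative interior. The span of $\Gamma$ is the largest linear subspace of the tangent cone $C+\R c$, and it is contained in $\Lambda(c)$. Let $d\in\Lambda(c)$ be integral. Choose a generic rational $b$ in the interior of $C$, and form $\sigma_\pm$ as above.

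If $d$ lies in the span of $\Gamma$, then the line $b+\R d$ is interior to $C+\R c$. So $\sigma_\pm\subset C$, and $\lambda(c,d)<r$ by Proposition \ref{prop:level}.

Conversely, suppose $\lambda(c,d)<r$, so that $\rho(\sigma_+,\sigma_-)<r$. The chamber containing $c+\eps b$ lies in $C$, and it lies between $\sigma_+$ and $\sigma_-$. By Lemma \ref{lem:segment} it is equivalent to both, hence $\sigma_\pm\subset C$. Thus $b\pm td\in C+\R c$ for all large $t$. It follows that $\pm d\in C+\R c$, so $d$ lies in the span of $\Gamma$.

This proves the stated property. It shows that two members $\Gamma,\Gamma'$ of $\Eb_r(J)$ whose relative interiors meet have the same span. If they were different, the relative interior of one would meet a proper face of the other. It would then meet the relative interior of a member of smaller dimension, which we have just excluded. So the relative interiors of the members partition $W$. Since the family is closed under taking faces, the intersection of two members is a union of common faces. Being convex, it is a single common face. \qed

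\section{The Gr\"obner fan of a regular holonomic ideal is a polyhedral fan on $\V$}
\setcounter{theo}{0}

From now on $\kk=\C$. Let $I\subset\Dhat$ be an ideal and let $J=h(I)$. We have $I_w=J_w|_{h=1}$, so $I_w$ is constant on the Gr\"obner cones of $J$, and Lemma \ref{lem:twin} holds for $I$.

The ideal $I$ is \emph{holonomic} if $\Ohat[\xi]/I_F$ has dimension at most $n$. Following \cite{La87}, we say that $I$ \emph{has no slopes} if, for every rational $c\in\V$, the radical of $I_{c+sF}$ does not depend on $s>0$.

\begin{theo}\label{th:B}
Let $I\subset\Dhat$ be a holonomic ideal with no slopes. Then the Gr\"obner cones of $I$ in $\V$ are the relative interiors of the cones of $\Eb_{n+1}(h(I))$ contained in $\V$. In particular, $\Eb(I,\V)$ is a rational polyhedral fan.

The hypothesis holds for the annihilator of any element of $\Ohat\otimes M$, where $M$ is a regular holonomic $\Dan$-module. Hence $\Eb(I,\V)$ is a rational polyhedral fan for every $I\subset\Dan$ such that $\Dan/I$ is regular holonomic.
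\end{theo}

\subsection{Regular holonomic modules have no slopes}

The result of this subsection is essentially known; see \cite{La87}, and \cite{GL} for weighted $b$-functions. We derive the form that we need from three classical facts.
\begin{itemize}
\item[(R1)] The cohomology modules of a holomorphic inverse image of a regular holonomic module are regular holonomic \cite{KK81}.
\item[(R2)] A germ $e$ of a regular holonomic module in the variables $(t,x)$ satisfies an equation $\chi(t\pd_t)e=t\,Q(t,x,t\pd_t,\pd_x)e$, where $\chi$ is a monic polynomial and $Q$ has order at most $\deg\chi$ (\cite{KK80}; see also \cite{La15}).
\item[(R3)] Let $\mathcal A$ be a flat $\Q[\epsilon]/(\epsilon^2)$-algebra such that $\mathcal A/\epsilon\mathcal A$ is commutative and Noetherian. Let $\mathcal N$ be a finitely generated $\mathcal A$-module, flat over $\Q[\epsilon]/(\epsilon^2)$. Then the radical of the annihilator of $\mathcal N/\epsilon\mathcal N$ is closed under the Poisson bracket \cite{Ga}.
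\end{itemize}

\begin{prop}\label{prop:noslope}
Let $M$ be a regular holonomic $\Dan$-module. The annihilator $I$ of an element of $\hat M=\Ohat\otimes M$ is holonomic and has no slopes.
\end{prop}

\begin{proof}
Holonomicity passes to $\hat M$ and to its submodules. Let $c=(-a,a)$ with $a\in\N^n$, and put $\theta=\sum a_ix_i\pd_i$ and $\vartheta=\sum a_ix_i\xi_i$.

Take $e\in M$. Pull it back by $\pi(t,x)=(t^{a_1}x_1,\dots,t^{a_n}x_n)$. We have $\pd_x^\beta(t\pd_t)^j(1\otimes e)=t^{a\cdot\beta}\otimes\pd^\beta\theta^je$. So (R1) and (R2) give
\[1\otimes\chi(\theta)e=\sum_{|\beta|+j\le\deg\chi}t^{1+a\cdot\beta}q_{\beta j}(t,x)\otimes\pd^\beta\theta^je .\]
Let $\mu:\C\{t,x\}\to\Ohat$ send $t^kx^\alpha$ to $x^\alpha$ if $k=a\cdot\alpha$, and to $0$ otherwise. It satisfies $\mu(\pi^*f\cdot q)=f\mu(q)$. Applying $\mu\otimes1$, we get $\chi(\theta)e=Q'e$ in $\hat M$, where $Q'$ has order at most $\deg\chi$ and negative $c$-order.

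Let $L=c+sF$ with $s>0$ rational. Then $\ini_L(\chi(\theta)-Q')=\vartheta^{\deg\chi}$. For a finitely generated $\Dhat$-module $N$, let $\Ch^L(N)$ be the support of $\gr^LN$ for a good filtration. The Rees ring is Noetherian as in \S\ref{ss:hilb}, so $\Ch^L$ is well defined and can only decrease on subquotients. We have shown that $\vartheta$ vanishes on $\Ch^L(\Dhat e)$. Since $\hat M$ is a finite sum of such modules, $\vartheta$ belongs to $\zz=\sqrt{I_L}$.

Rescale $L$ to be integral, with $u_i+v_i=m$ for all $i$, and let $T$ be the Rees parameter. Commutators in the Rees ring are divisible by $T^m$. Apply (R3), with $\epsilon=T^m$, to the Rees ring and the Rees module of $\Dhat/I$ taken modulo $T^{2m}$. It shows that $\zz$ is closed under the usual Poisson bracket.

Up to sign, $\{\vartheta,\cdot\}$ multiplies a $c$-homogeneous element by its $c$-degree. So $\zz$ is homogeneous for $c$. It is also homogeneous for $L$, hence for $F$. From $\zz^j\subset I_L\subset\zz$ we get $\zz^j\subset\ini_{\pm F}(I_L)\subset\zz$. The ideal $I_{c+sF}$ changes only at finitely many rational values of $s$, and by Lemma \ref{lem:twin} its radical does not change there.
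\end{proof}

\subsection{The $h$-torsion of the initial modules}

Let $c\in\V$ be rational. Put $A=R_c$, $K=J_c$ and $B=A/hA$. The ring $B$ is commutative, and $R_{c+sF}=B[h]$ for $s>0$. The functor $P\mapsto P|_{h=1}=P/(h-1)P$ is exact on modules over $A$, and it vanishes exactly on the $h$-torsion modules.

\begin{lem}\label{lem:bern}
Let $P$ be a module over $A$. If $\dim P\le n$, then $P|_{h=1}=0$. If $\dim P\le n+1$ and $c$ lies in the relative interior of $\V$, then $P|_{h=1}$ is a holonomic module over the Weyl algebra $D$.
\end{lem}

\begin{proof}
We may assume that $P$ is non-zero and has no $h$-torsion. Then $P/hP$ is the graded module of $P|_{h=1}$ for a good order filtration. By Lemma \ref{lem:dim}(3), the Hilbert series of $P$ and of $hP\simeq P$ are asymptotically equal. So $\dim P/hP\le\dim P-1$. This gives the second claim.

The module $\Ohat\otimes P|_{h=1}$ has graded module $\Ohat\otimes P/hP$, which is non-zero and has the same dimension at the origin as $P/hP$. Bernstein's inequality for $\Dhat$ \cite[Ch.~3]{Bj} says that this dimension is at least $n$. This gives the first claim.
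\end{proof}

Let $K^\sat=\{f\in A\mid h^jf\in K\text{ for some }j\}$. It is the homogenization of $I_c$, so it depends only on $I_c$. Let $\zz\subset B$ be the radical of $\ini_F(I_c)$, and let $\fa\subset A$ be its preimage, a two-sided ideal.

\begin{prop}\label{prop:torsion}
Suppose that $I$ is holonomic and has no slopes. Then $\dim A/\fa\le n$, and $\fa^mK^\sat\subset K$ for some $m$. In particular $\dim K^\sat/K\le n$.
\end{prop}

\begin{proof}
Put $K(s)=J_{c+sF}\subset B[h]$. For small $s$ we have $I_{c+sF}=\ini_F(I_c)$. So $K(s)|_{h=1}$ has radical $\zz$ for every $s>0$. Since $J_F=I_F[h]$, Lemma \ref{lem:twin} gives $K(s)=\ini_c(I_F)[h]$ for large $s$. By Lemma \ref{lem:dim}(4),
\[\dim B/\zz+1=\dim R_F/J_F\le n+1 .\]

Let $f\in\zz$ be homogeneous for $c$ and $F$; such elements generate $\zz$. We claim that each $K(s)$ contains a power of $f$. This is true for large $s$, and we descend through the finitely many values $s_0$ at which $K(s)$ changes.

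Suppose that $f^j\in K(s_0+\eps)=\ini_F(K(s_0))$. Then $f^j+hg\in K(s_0)$ for some $g$. On the other hand, $h^kf^l\in K(s_0)$ for some $k,l$, because $K(s_0)|_{h=1}$ has radical $\zz$. Since $B[h]$ is commutative, $f^{jk+l}\in K(s_0)$. This element is $F$-homogeneous, so it also lies in $\ini_{-F}(K(s_0))=K(s_0-\eps)$. The claim follows.

For small $s$ we have $K(s)=\ini_F(K)$. So a power of $f$ lies in the image of $K$ in $B$. Put $N=A/K$. Then $\fa^jN\subset hN$ for some $j$, and hence $\fa^{jk}N\subset h^kN$ for all $k$. The $h$-torsion $N_0=K^\sat/K$ of $N$ satisfies $N_0\cap h^kN=h^kN_0$, which is zero for large $k$. Thus $\fa^{jk}N_0=0$. Finally, a module killed by a power of $\fa$ has a finite filtration by $B/\zz$-modules, so its dimension is at most $n$.
\end{proof}

\begin{cor}\label{cor:crit}
Suppose that $I$ is holonomic and has no slopes, and let $d\in\Lambda(c)$ be rational. Then $I_c$ is $d$-homogeneous if and only if $\lambda(c,d)\le n$.
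\end{cor}

\begin{proof}
If $\lambda(c,d)\le n$, then Lemma \ref{lem:bern} gives $I_c=K^\flat|_{h=1}$, which is $d$-homogeneous. Conversely, if $I_c$ is $d$-homogeneous, then so are $K^\sat$ and $\fa$. Hence
\[\fa^mK^\sat\subset K^\flat\subset K^\sharp\subset K^\sat ,\]
and $K^\sharp/K^\flat$ is killed by $\fa^m$.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}

Corollary \ref{cor:crit} describes the Gr\"obner cones locally. To show that distant cones have different initial ideals we use one more invariant, a sum of exponents.

Let $d=(-\delta,\delta)$ with $\delta\in\Z^n$, and put $\theta_d=-\sum\delta_ix_i\pd_i$. Then $[\theta_d,q]=jq$ for $q\in D$ of $d$-degree $j$. Let $P=\bigoplus P_j$ be a $d$-graded holonomic $D$-module. The map $\eta$ that equals $\theta_d-j$ on $P_j$ is $D$-linear. A holonomic $D$-module has finite length $\ell(P)$ and a finite-dimensional endomorphism algebra \cite[Ch.~1]{Bj}. So $P$ is the sum of the generalized eigenspaces $P^{(\beta)}$ of $\eta$, and we put
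\[\phi(P)=\sum_{\beta\in\C}\beta\,\ell(P^{(\beta)}).\]
The function $\phi$ is additive on graded exact sequences. Raising all degrees of $P$ by one decreases $\phi(P)$ by $\ell(P)$.

\begin{proof}[Proof of Theorem \ref{th:B}]
By Proposition \ref{prop:noslope} and Theorem \ref{th:BT}, it is enough to prove the first assertion. Let $\Sigma$ be the set of relative interiors of the cones of $\Eb_{n+1}(J)$ contained in $\V$. They partition $\V$, because $\V$ is a face of $\Wloc$.

\smallskip
\emph{Step 1: $I_w$ is constant on each $C\in\Sigma$.}
The connected set $C$ is a finite union of Gr\"obner cones of $J$. Suppose that one of them lies in the closure of another. Take rational points $c$ in the first and $c+d$ in the second. Then $\lambda(c,d)\le n$ by Theorem \ref{th:A}. So $I_{c+d}=\ini_d(I_c)=I_c$ by Lemma \ref{lem:twin} and Corollary \ref{cor:crit}.

\smallskip
\emph{Step 2: if $C,C'\in\Sigma$ have dimension $n$ and the same initial ideal, then $C=C'$.}
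Choose rational points $w\in C$ and $w'\in C'$ lying in $n$-dimensional Gr\"obner cones of $J$. The ideals $J_w$ and $J_{w'}$ have the same saturation $K^\sat$. Let $b\in\Wloc^\circ$ be rational and generic, and let $\sigma,\sigma'$ be the chambers containing $w+\eps b$ and $w'+\eps b$. By Proposition \ref{prop:torsion}, both $J_\sigma$ and $J_{\sigma'}$ are contained in $\ini_b(K^\sat)$ with quotients of dimension at most $n$. Comparing each with $J_\sigma+J_{\sigma'}$, we get $H_\sigma(p)-H_{\sigma'}(p)=O(z^{-n})$ for all $p$. That is, $\rho(\sigma,\sigma')\le n+1$.

Thus $w$ and $w'$ lie in one maximal cone of $\Eb_{n+2}(J)$. Its intersection with $\V$ is a cone of that fan which contains $C$ and $C'$. So its relative interior contains the segment $[w,w']$. Let $d$ be an integral positive multiple of $w'-w$. By Theorem \ref{th:A}, $\lambda(c,d)\le n+1$ at every rational point $c$ of the segment.

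Let $c$ be one of the finitely many points of the segment at which $J_c$ changes. By Lemmas \ref{lem:wall} and \ref{lem:bern}, setting $h=1$ in \eqref{eq:seq} gives exact sequences of $d$-graded holonomic $D$-modules. The modules $D/I_{c\pm\eps d}$ are holonomic as well, by Lemmas \ref{lem:dim}(4) and \ref{lem:bern}. Additivity of $\phi$ gives
\[\phi(D/I_{c+\eps d})-\phi(D/I_{c-\eps d})=\phi(G|_{h=1})-\phi(G'|_{h=1})=\ell(G|_{h=1}).\]
The sum of these non-negative integers over all such $c$ is $\phi(D/I_{w'})-\phi(D/I_w)=0$. So every $G|_{h=1}$ vanishes, and by Lemma \ref{lem:wall} every $I_c$ is $d$-homogeneous.

Hence the initial ideal of $I$ equals $I_w$ along the whole segment. This ideal is homogeneous for every vector in the span of $\V$. By Corollary \ref{cor:crit} and Theorem \ref{th:A}, every rational point of the segment lies in an $n$-dimensional member of $\Sigma$. If the segment left $C$, it would do so at a rational point of a smaller cone. Therefore $C=C'$.

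\smallskip
\emph{Step 3: if $w,w'\in\V$ lie in one Gr\"obner cone of $I$, then they lie in one member of $\Sigma$.}
Put $d=w'-w\in\Lambda(w)$. For small $\eps>0$ the points $w-\eps d$ belong to $\V$, and so to $\bar C$ for a fixed $n$-dimensional $C\in\Sigma$. Then $w\in\bar C$. Choose $b\in C$ outside the spans of the smaller members of $\Sigma$. For small $\eps$ we have $w+\eps b\in C$, the point $w'+\eps b$ lies in an $n$-dimensional member, and
\[I_{w'+\eps b}=\ini_b(I_{w'})=\ini_b(I_w)=I_{w+\eps b}.\]
By Step 2, $w'+\eps b\in C$. Hence $w'\in\bar C$. Since $w$ lies on the open segment from $w-\eps d$ to $w'$, the point $w'$ belongs to the smallest face of $\bar C$ containing $w$. By symmetry, $w$ and $w'$ lie in the relative interior of the same cone.
\end{proof}

\begin{cor}
Let $f_1,\dots,f_p$ be germs of holomorphic functions, and let $I$ be generated by the operators $t_j-f_j$ and $\pd_{x_i}+\sum_j(\pd f_j/\pd x_i)\pd_{t_j}$. Then the closed Gr\"obner cones of $I$ for the weighted $V$-filtrations along $t_1,\dots,t_p$ form a rational polyhedral fan.
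\end{cor}

\begin{proof}
The quotient by $I$ is the module of delta functions along the graph of $f$, which is regular holonomic. The weights in question form a face of $\V$.
\end{proof}

\section{Necessity of the hypotheses}

\subsection{A characterization of regularity}

\begin{theo}\label{th:C}
Let $\mathcal M$ be a holonomic $\mathcal D$-module on a complex manifold $Y$. The following are equivalent.
\begin{enumerate}
\item $\mathcal M$ is regular.
\item For every $n$, every holomorphic germ $f:(\C^n,0)\to Y$, every $j$ and every $e\in\Ohat\otimes H^j(Lf^*\mathcal M)_0$, the set $\Eb(\Ann(e),\V)$ is a polyhedral fan.
\item The same holds for $n=3$.
\end{enumerate}
\end{theo}

We use two more classical facts.
\begin{itemize}
\item[(R4)] If $\mathcal M$ is not regular, then some cohomology module of $L\gamma^*\mathcal M$ is irregular at $0$, for some holomorphic germ $\gamma:(\C,0)\to Y$ (\cite[Ch.~VI]{KK81}; see also \cite{Me}).
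\item[(R5)] In one variable $t$, the formalization of an irregular holonomic germ has a non-zero direct summand which is a connection over $\C((t))$ with only positive slopes \cite{Ma}. By the Newton polygon, each element of this summand is killed by an operator $1-tQ(t,t\pd_t)$.
\end{itemize}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from (R1) and Theorem \ref{th:B}, and (2)$\Rightarrow$(3) is trivial. Suppose that $\mathcal M$ is not regular. Take $\gamma$ and an irregular $N=H^j(L\gamma^*\mathcal M)_0$ from (R4). Take $e_0\neq0$ in the summand given by (R5). For $f(x_1,x_2,x_3)=\gamma(x_1)$, the formalized inverse image is $\hat N=\C[[x_1,x_2,x_3]]\otimes N$. Let $I$ be the annihilator of $e=(x_2+x_3)e_0$.

The ideal $I$ contains $1-x_1Q(x_1,x_1\pd_1)$. So $I_{(-a,a)}$ is the unit ideal whenever $a_1>0$, and $\V$ itself is a closed Gr\"obner cone.

Now let $w=(-a,a)$ with $a=(0,1,1)$. Then $\pd_2-\pd_3\in I_w$. If $\pd_2\in I_w$, then $\pd_2+P\in I$ for some $P$ of $w$-order at most $0$. This is impossible, since $Pe\in(x_2,x_3)\hat N$ while $\pd_2e=e_0\notin(x_2,x_3)\hat N$. So $I_w$ is not homogeneous for any weight with $a_2\neq a_3$. The closed Gr\"obner cone of $w$ is therefore the ray through $w$, which is not a face of $\V$.
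\end{proof}

The simplest instance of this failure is the annihilator of $(x_2+x_3)e^{1/x_1}$. Theorem \ref{th:C} is a statement about all sections and all inverse images. We do not characterize the individual irregular ideals whose cones happen to form a fan.

\subsection{Weights outside $\V$}

One would like Theorem \ref{th:B} to hold on all of $\Wloc$. This is false, already for the weights used in the theory of slopes.

Let $n=3$ and consider
\[M=\Dhat/\Dhat(x_1,\pd_2,\pd_3)=\C[[x_2,x_3]][y],\]
where $\pd_1$ acts as $y$ and $x_1$ acts as $-\pd/\pd y$. This is the formalization of the module of delta functions along $x_1=0$, which is simple and regular holonomic.

\begin{prop}\label{prop:D}
For $m\ge2$, let $I$ be the annihilator of $g=(1+x_2y)^m+x_3\in M$. Let $w_0=(-a,a)+F$ with $a=(m-1,m,m-1)$. If a cone $W'\subset\Wloc$ contains a neighborhood of $w_0$ in $\V+\R_{\ge0}F$, then $\Eb(I,W')$ is not a polyhedral fan.
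\end{prop}

As $m\to\infty$, the ray through $w_0$ tends to a ray of $\V$. So the proposition proves (D).

\begin{proof}
Consider weights $w=(-a,a)+sF$ with all $a_i>0$ and $s>0$. Give $y$ the weight $a_1+s$ of $\pd_1$. The operators $(\delta_1,\delta_2,\delta_3)=(x_1,\pd_2,\pd_3)$ act on $M$ as derivations, and $\delta_i$ changes the weight of a monomial by $w(\delta_i)-s$. Every operator can be written as $\sum q_\gamma\delta^\gamma$ with $q_\gamma\in\C[[x_2,x_3]][\pd_1]$, and its $w$-order is the largest order of a term. Viewing $g$ as an operator, we have $g\delta_i-\delta_i(g)\in I$. Hence
\begin{equation}\label{eq:gdelta}
\ini_w(g)\,\ini_w(\delta_i)\in I_w\qquad(i=1,2,3).
\end{equation}

Suppose first that $a_1+s<a_2$. Then $\ini_w(g)=1$, so $I_w\supset(x_1,\xi_2,\xi_3)$. If $\sum q_\gamma\delta^\gamma\in I$ has order $\nu$, then applying it to $g$ shows that $q_0$ has order less than $\nu$. So $I_w=(x_1,\xi_2,\xi_3)$. All these weights therefore lie in one Gr\"obner cone $C$. The closure of $C\cap W'$ contains a small segment centered at $w_0$, along which only $a_3$ varies.

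Now take $w=w_0$. We claim that $\xi_3\notin I_{w_0}$. Otherwise $\sum q_\gamma\delta^\gamma g=-1$ for an operator of order less than $w_0(\pd_3)=m$. The terms with $|\gamma|\ge m$ or $\gamma=(0,0,1)$ have negative weight. All other terms lie in the ideal $(1+x_2y,x_3)$. The substitution $x_3=0$, $y=-1/x_2$ kills this ideal and respects weights. It gives $-1\in x_2\C[[x_2]]$, a contradiction.

By \eqref{eq:gdelta}, $(1+x_2\xi_1)^m\xi_3\in I_{w_0}$. Since $\xi_1^m$ and $(1+x_2\xi_1)^m$ generate the unit ideal, the claim gives $\xi_1^m\xi_3\notin I_{w_0}$. On the other hand, the operator $\pd_2^m-m!\,\pd_1^m\pd_3$ kills $g$ and is $w_0$-homogeneous. So $\xi_2^m-m!\,\xi_1^m\xi_3\in I_{w_0}$. Every weight in $C_I[w_0]$ must therefore give the same value to $\xi_2^m$ and $\xi_1^m\xi_3$. This hyperplane does not contain the segment above.

In a fan, the intersection of the two closed cones would be a face of the first one. It contains $w_0$, so it would contain the whole segment. This is a contradiction.
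\end{proof}

\end{document}
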